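\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Fb}{{\mathfrak b}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\title[Representation densities and interpolation]
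{On derivatives of hermitian representation densities and polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cho's weighted lattice counting
formula for the analytic side of the Kudla--Rapoport conjecture at minuscule
parahoric level. The weights are obtained from Lagrange interpolation and the
$q$-binomial theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjecture of Kudla and Rapoport \cite{KR} identifies intersection numbers
of special cycles with derivatives of hermitian representation densities. Its
proof by Li and Zhang \cite{LZ} uses an expression of the derivative as a
weighted count of lattices, which goes back to Sungmun Cho and Yamauchi
\cite{CY}. For minuscule parahoric level, Sungyoon Cho formulated the conjecture
in \cite{Cho1} and found the corresponding lattice count in \cite{Cho2}. Cho, He
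and Zhang \cite{CHZ} extended this count to all maximal parahoric levels, and
Luo \cite{Luo} proved a form of the conjecture at these levels by a global
method.

The purpose of this paper is to prove the main theorem of \cite{Cho2} directly
from the definition of the densities. We begin with its statement.

Let $F$ be a finite extension of $\mathbb Q_p$, $p$ odd, with uniformizer $\pi$
and residue field $\mathbb F_q$, and let $E/F$ be the unramified quadratic
extension. Throughout the paper,
\[
Q=-q,\qquad t=Q^{-1},\qquad (x)_k=\prod_{l=1}^k(1-x^l),\qquad
\qb{m}{k}_x=\frac{(x)_m}{(x)_k(x)_{m-k}}.
\]
Let $\CR_m$ be the set of integer sequences
$\lambda=(\lambda_1\geq\dots\geq\lambda_m\geq0)$, called $\CR_m^{0+}$ in
\cite{Cho2}. We write $|\lambda|$ for the sum of the entries, $\ell(\lambda)$
for the number of nonzero entries, and $E_k=E_k(\lambda)$ for the number of
entries equal to $k$. Put
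$A_\lambda=\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_m})$. The notation
$L'\in A_\lambda$ means that the hermitian lattice $L'$ has a basis with Gram
matrix $A_\lambda$. For $\lambda\in\CR_m$, define
\begin{equation}\label{eq:C}
C_\lambda=(-1)^{|\lambda|+1}\prod_{k=1}^{\ell(\lambda)-1}(1-Q^k)
\quad\text{if }|\lambda|>0,\qquad
C_{(0^m)}=\sum_{k=1}^m\frac1{Q^k-1}.
\end{equation}
Let $\lambda^{j,s}\in\CR_{m-j-s}$ be obtained from $\lambda$ by deleting $j$
zeros and $s$ ones. For $\lambda\in\CR_{2n}$, define
\begin{equation}\label{eq:D}
D_\lambda=\sum_{\substack{0\leq j\leq E_0,\ 0\leq s\leq E_1\\ j+s\leq n}}
(-1)^jt^{\binom j2}q^{n^2+s(2n-2E_0-s)}
\qb{2n-j-s}{n}_t\qb{E_0}{j}_t\qb{E_1}{s}_t\,C_{\lambda^{j,s}}.
\end{equation}
This is, term by term, the constant of \cite[Theorem 4.7]{Cho2}; see Remark
\ref{rem:compare}.

The densities $\alpha(A,B)$ and $W_{h,i}(B,r)$ are defined in Section
\ref{sec:2}. Let $\beta_0^0,\dots,\beta_{n-1}^0$ be the constants of
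\cite[Proposition 2.7]{Cho2}. Their values play no role in the proof, and the
reader may take them to be arbitrary. Put
\begin{equation}\label{eq:b}
\Fb_i^0=\beta_i^0\,q^{3n^2-4in+i^2}\,\frac{(t)_i(t)_{2n-i}}{(t)_n^2}.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.2 and 4.7]{Cho2}; Theorem \ref{thm:main} below}]
\label{thm:intro}
Let $x_1,\dots,x_{2n}$ be a basis of a nondegenerate hermitian space over $E$,
split or not, and let $B$ be its Gram matrix. Then
\begin{align*}
&\frac1{W_{n,n}(A_n,0)}
\Bigl\{W'_{0,n}(B,0)-\sum_{i=0}^{n-1}\beta_i^0W_{0,i}(B,0)\Bigr\}\\
&\quad=\sum_{\lambda\in\CR_{2n}}D_\lambda
\frac{\alpha(A_\lambda,B)}{\alpha(A_\lambda,A_\lambda)}
-\sum_{i=0}^{n-1}\Fb_i^0
\frac{\alpha(A_{(1^i,0^{2n-i})},B)}
{\alpha(A_{(1^i,0^{2n-i})},A_{(1^i,0^{2n-i})})}\\
&\quad=\sum_{\lambda\in\CR_{2n}}\sum_{L'\in A_\lambda}
D_\lambda1_{L'}(x_1,\dots,x_{2n})
-\sum_{i=0}^{n-1}\ \sum_{L'\in A_{(1^i,0^{2n-i})}}
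\Fb_i^01_{L'}(x_1,\dots,x_{2n}).
\end{align*}
Here $L'$ runs over lattices in the given space, and $1_{L'}(x_1,\dots,x_{2n})$
is $1$ if $L'$ contains every $x_i$ and is $0$ otherwise.
\end{theorem}

When the $x_i$ are special homomorphisms, the first line is the value proposed
in \cite{Cho1} for the intersection number of $\CZ(x_1),\dots,\CZ(x_{2n})$ on
the Rapoport--Zink space $\CN^n(1,2n-1)$.

Let us compare the two proofs. The proof in \cite{Cho2} first treats
hyperspecial level. It takes $C_\lambda$ for odd $|\lambda|$ from the
Cho--Yamauchi formula \cite[Theorem 3.5.1]{LZ}, and for even $|\lambda|$ it also
needs the functional equation of the Siegel series (on which see \cite{HLSYZ}).
Hironaka's expansion over Iwahori orbits \cite{Hir} and a linear independence
lemma then turn this into an identity of Gauss integrals. Finally, $D_\lambda$
is found by inverting Vandermonde matrices and solving a triangular system by
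induction. The paper \cite{CHZ} generalizes this approach. Its authors remark
that the computation of primitive densities in \cite{HLSY} might be adapted
instead.

We prove the identity of Gauss integrals directly. After normalization, the
$C_\lambda$ are the coefficients that express the derivative $P'(1)$ of a
polynomial of degree at most $m$ through the values $P(1),P(Q),\dots,P(Q^m)$.
The identity is this differentiation rule, applied to a polynomial produced by a
short recursion (Lemma \ref{lem:poly}). To our knowledge this argument is new.
It treats both parities at once, and it needs none of the Cho--Yamauchi formula,
the functional equation, the Iwahori expansion and the linear independence
lemma. The hyperspecial formula \cite[Corollary 3.5.3]{LZ} comes out as a
consequence. For the passage to parahoric level we keep Cho's idea of using the
hyperspecial identity in smaller ranks, but the $q$-binomial theorem replaces
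all of the linear algebra. Apart from that theorem, we quote only the
diagonalization of hermitian lattices and the order of a finite unitary group.

Working with Gauss integrals follows \cite{Hir,Cho2}, and the lemmas of Section
\ref{sec:2} are known; we include their proofs. The numbers $w(m,u)$ of Section
\ref{sec:3} are the transition probabilities of the Markov chain of Fulman
\cite{Ful} and Evans \cite{Eva}, with $1/q$ replaced by $-1/q$, and the device
of removing one column of a partition at a time is taken from their work. See
\cite{SVP} for the parameter $-1/q$ in the theory of random hermitian matrices.

\section{Weighted representation densities and lattices}\label{sec:2}

This section contains the definitions and the four facts about densities that we
need.

\subsection{Representation densities}

Let $V_m(E)$ be the space of hermitian $m\times m$ matrices, let $X_m(E)$ be the
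subset of nonsingular ones, and let $K_m=GL_m(O_E)$. We write
$A[x]=x^\dagger Ax$, where $x^\dagger$ is the conjugate transpose, and
$A^{[r]}=\diag(A,1_{2r})$. Haar measures are normalized so that $V_m(O_E)$ and
$M_{k,m}(O_E)$ have volume $1$.

For $B\in X_m(E)$, let $\CO_B=\{B[g]\mid g\in K_m\}$. By \cite[Section 7]{Jac},
this orbit contains a matrix $\diag(\pi^{e_1},\dots,\pi^{e_m})$, so it is
determined by the elementary divisors of $B$. Put $U_d(B)=B+\pi^dV_m(O_E)$. If
$\pi^{d-1}B^{-1}$ is integral, then $U_d(B)\subset BK_m$, and hence
$U_d(B)\subset\CO_B$. In particular, the orbits are open.

\begin{definition}
For $A\in X_k(E)$, $B\in X_m(E)$ and measurable $U\subset V_m(E)$, put
\[
\mu_A(U)=\vol\{x\in M_{k,m}(O_E)\mid A[x]\in U\},\qquad
\alpha(A,B)=\lim_{d\to\infty}\frac{\mu_A(U_d(B))}{\vol(U_d(B))}.
\]
We abbreviate $a(\lambda)=\alpha(A_\lambda,A_\lambda)$. For the empty sequence,
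which is the only element of $\CR_0$, we put $a(\emptyset)=1$.
\end{definition}

For integral $A$ and $B$, the quotient is $q^{-dm(2k-m)}$ times the number of
solutions of $A[x]\equiv B$ modulo $\pi^d$, so this is the usual density. Both
$\mu_A$ and $\vol$ are $K_m$-invariant, so they are proportional on each orbit.
Therefore the limit exists, and
\begin{equation}\label{eq:orbit}
\mu_A(U)=\alpha(A,B)\vol(U)\qquad\text{for }U\subset\CO_B.
\end{equation}
An integral square matrix $x$ satisfies $A_\lambda[x]\in\CO_{A_\lambda}$ if and
only if $x\in K_m$. Hence
\begin{equation}\label{eq:mass}
a(\lambda)=\vol(K_m)/\vol(\CO_{A_\lambda}).
\end{equation}

\begin{lemma}\label{lem:count}
Let $L$ be a lattice with Gram matrix $B\in X_m(E)$, and let $\lambda\in\CR_m$.
Then $\alpha(A_\lambda,B)/a(\lambda)$ is the number of lattices
$L'\in A_\lambda$ with $L\subset L'\subset L\otimes E$. It vanishes if
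$|\lambda|>\val\det B$.
\end{lemma}

\begin{proof}
Identify $L$ with $O_E^m$. If $A_\lambda[x]\in\CO_B$, then
$2\val\det x=\val\det B-|\lambda|$. The integral $x$ satisfying this equation
form finitely many cosets $K_mg$, and none if $|\lambda|>\val\det B$. The cosets
correspond bijectively to the lattices $L'=g^{-1}L\supset L$ whose Gram matrix
$B[g^{-1}]$ has determinant of valuation $|\lambda|$.

Take $d$ so large that $U_d(B)\subset\CO_B$ and each set $U_g=U_d(B)[g^{-1}]$
lies in $\CO_{B[g^{-1}]}$. The maps $x\mapsto xg$ on $M_{m,m}(E)$ and
$Z\mapsto Z[g]$ on $V_m(E)$ both multiply volumes by $q^{-2m\val\det g}$, as one
checks for diagonal $g$. So the contribution of $K_mg$ to $\alpha(A_\lambda,B)$
is
\[
\vol\{y\in K_m\mid A_\lambda[y]\in U_g\}/\vol(U_g).
\]
If $L'\in A_\lambda$, this is $\mu_{A_\lambda}(U_g)/\vol(U_g)=a(\lambda)$ by
\eqref{eq:orbit}. Otherwise it is $0$.
\end{proof}

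For $\lambda\in\CR_m$ with $\ell(\lambda)=u$, put
$\lambda^-=(\lambda_1-1,\dots,\lambda_u-1)\in\CR_u$.

\begin{lemma}\label{lem:a}
With this notation, $a(\lambda)=q^{u^2}(t)_{m-u}\,a(\lambda^-)$.
\end{lemma}

\begin{proof}
The reduction modulo $\pi$ of a matrix in $\CO_{A_\lambda}$ has a kernel of
dimension $u$. The group $K_m$ permutes the $u$-dimensional subspaces of
$\mathbb F_{q^2}^m$ transitively, and their number is
\[
q^{2u(m-u)}\frac{\vol(K_m)}{\vol(K_u)\vol(K_{m-u})}.
\]
The integral hermitian matrices for which the kernel is spanned by the first $u$
basis vectors are
\[
\begin{pmatrix}\pi S&\pi T^\dagger\\ \pi T&Z\end{pmatrix},\qquad
S\in V_u(O_E),\quad T\in M_{m-u,u}(O_E),\quad Z\in\CO_{1_{m-u}}.
\]
Such a matrix is equivalent to $\diag(\pi(S-\pi Z^{-1}[T]),Z)$. It therefore
lies in $\CO_{A_\lambda}$ exactly when $S\in\pi Z^{-1}[T]+\CO_{A_{\lambda^-}}$,
and these matrices have volume
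\[
q^{-u^2-2u(m-u)}\vol(\CO_{A_{\lambda^-}})\vol(\CO_{1_{m-u}}).
\]
Multiplying by the number of subspaces and using \eqref{eq:mass}, we get
$a(\lambda)=q^{u^2}a(0^{m-u})a(\lambda^-)$. Finally, \eqref{eq:orbit} with
$U=U_1(1_k)$ gives $a(0^k)=q^{-k^2}|\mathrm U_k(\mathbb F_q)|=(t)_k$.
\end{proof}

For $\lambda\in\CR_m$ and $\eta\in\CR_k$, put
$\CB_\lambda(\eta)=\sum_{i,j}\min(\lambda_i,\eta_j)$. Zero entries of $\lambda$
or $\eta$ do not affect this number.

\begin{lemma}\label{lem:fourier}
For each $B\in X_m(E)$ there is a finitely supported function $g_B$ on $\CR_m$
such that, for all $\lambda\in\CR_m$ and $r\geq0$,
\[
\alpha(A_\lambda^{[r]},B)
=\sum_{\eta\in\CR_m}g_B(\eta)\,Q^{\CB_\lambda(\eta)}X^{|\eta|},
\qquad X=Q^{-2r}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $F$ with conductor $O_F$, and fix $d$ such that
$U_d(B)\subset\CO_B$. The lattice $V_m(O_E)$ is self-dual for the pairing
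$\psi(\Tr(YZ))$. By \eqref{eq:orbit} and orthogonality of characters, for every
$A\in X_k(E)$ we have
\begin{gather*}
\alpha(A,B)=\int_{\pi^{-d}V_m(O_E)}\psi(-\Tr(YB))\,\CF(Y,A)\,dY,\\
\CF(Y,A)=\int_{M_{k,m}(O_E)}\psi(\Tr(YA[x]))\,dx.
\end{gather*}
Singular $Y$ have measure zero, and $\CF(Y,A)$ depends only on the orbit of $Y$.
To compute it, we may thus assume $Y=\diag(\pi^{e_1},\dots,\pi^{e_m})$. For
diagonal $A$, it is then a product of integrals
\[
G(e)=\int_{O_E}\psi(\pi^e\Nm x)\,dx=Q^{\min(0,e)}.
\]
This value is clear for $e\geq0$. For $e<0$, the ideal $\pi O_E$ contributes
$q^{-2}G(e+2)$. The units contribute
$(1+q^{-1})\int_{O_F^\times}\psi(\pi^ey)\,dy$, which is $-q^{-1}-q^{-2}$ for
$e=-1$ and $0$ for $e\leq-2$. The value follows by induction.

Let $\eta=\eta(Y)\in\CR_m$ have the entries $\max(0,-e_j)$. Since
$\min(0,\lambda_i+e_j)=\min(\lambda_i,\eta_j)-\eta_j$, we obtain
\[
\CF(Y,A_\lambda^{[r]})=t^{m|\eta|}Q^{\CB_\lambda(\eta)}X^{|\eta|}.
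\]
So we can take for $g_B(\eta)$ the integral of $t^{m|\eta|}\psi(-\Tr(YB))$ over
those $Y\in\pi^{-d}V_m(O_E)$ with $\eta(Y)=\eta$. Only finitely many $\eta$
occur.
\end{proof}

Thus $\alpha(A_\lambda^{[r]},B)$ is a polynomial in $X$. As usual,
$\alpha'(A_\lambda,B)$ denotes \emph{minus} its derivative at $X=1$. We have
\begin{equation}\label{eq:transfer}
\alpha(A_\lambda,B)=\sum_\eta g_B(\eta)\,Q^{\CB_\lambda(\eta)},\qquad
\alpha'(A_\lambda,B)=-\sum_\eta g_B(\eta)\,|\eta|\,Q^{\CB_\lambda(\eta)}.
\end{equation}
The values of $g_B$ will never be needed.

\subsection{Weighted representation densities}

For an integer $0\leq i\leq n$, let $L_i$ be the lattice $O_E^{2n}$ with the
form $A_i=\diag(1_{2n-i},\pi^{-1}1_i)$. Its dual is
$L_i^\vee=A_i^{-1}O_E^{2n}\subset L_i$.

\begin{definition}[{\cite[Definition 3.1]{Cho1}}]
For $0\leq h\leq n$, let $\Omega_{h,i}^{[r]}$ be the set of
$x\in M_{2n+2r,2n}(O_E)$ whose first $2n-h$ columns lie in
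$L_i^\vee\oplus O_E^{2r}$. For $B\in X_{2n}(E)$, put
\[
W_{h,i}(B,r)=\int_{V_{2n}(E)}\int_{\Omega_{h,i}^{[r]}}
\psi\bigl(\Tr(Y(A_i^{[r]}[x]-B))\bigr)\,dx\,dY,
\]
the outer integral being the limit of the integrals over $\pi^{-d}V_{2n}(O_E)$.
We write $W'_{h,i}(B,0)$ for minus the derivative with respect to $X=Q^{-2r}$ at
$X=1$.
\end{definition}

By orthogonality of characters, $W_{h,i}(B,r)$ is the limit that defines
$\alpha(A_i^{[r]},B)$, with $x$ restricted to $\Omega_{h,i}^{[r]}$.

\begin{lemma}\label{lem:W}
We have
\[
W_{0,i}(B,r)=q^{-4in}\alpha(A_{(1^i,0^{2n-i})}^{[r]},B),\qquad
W_{n,n}(A_n,0)=q^{-3n^2}(t)_n^2.
\]
\end{lemma}

\begin{proof}
The set $\Omega_{0,i}^{[r]}$ is defined by the divisibility of $i$ rows by
$\pi$. Dividing these $2in$ entries by $\pi$ gives the first formula.

Now let $x$ be integral with $A_n[x]\in U_d(A_n)$, where $d\geq1$. Then
$x\in K_{2n}$, so the first $n$ columns of $A_nx=(x^\dagger)^{-1}A_n[x]$ are
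integral. This says that $x\in\Omega_{n,n}^{[0]}$. Hence
\[
W_{n,n}(A_n,0)=\alpha(A_n,A_n)=q^{-4n^2}\alpha(\pi A_n,\pi A_n)
=q^{-4n^2}a(1^n,0^n),
\]
and $a(1^n,0^n)=q^{n^2}(t)_n^2$ by Lemma \ref{lem:a}.
\end{proof}

\section{The formula for $\CN^0(1,m-1)$}\label{sec:3}

In this section we treat hyperspecial level. By \eqref{eq:transfer}, the problem
is to expand the function $\eta\mapsto|\eta|$ in the functions
$\eta\mapsto Q^{\CB_\lambda(\eta)}$.

\subsection{Polynomiality}

Put $\phi_r(z;x)=\prod_{k=0}^{r-1}(z-x^k)$. We use the $q$-binomial theorem and
its inverse \cite[Chapters 4 and 5]{KC}:
\begin{equation}\label{eq:binom}
\phi_r(z;x)=\sum_{j=0}^r(-1)^jx^{\binom j2}\qb{r}{j}_xz^{r-j},\qquad
z^m=\sum_{r=0}^m\qb{m}{r}_x\phi_r(z;x).
\end{equation}
We abbreviate $\phi_r(z)=\phi_r(z;Q)$. Then $\phi_r(Q^u)$ equals
$Q^{ur}(t)_u/(t)_{u-r}$ for $u\geq r$, and vanishes for $0\leq u<r$. Define
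\[
w(m,u)=\frac{t^{u^2}(t)_m^2}{(t)_u^2(t)_{m-u}},\qquad 0\leq u\leq m.
\]

\begin{lemma}\label{lem:kernel}
For $m,r\geq0$, we have
$\sum_{u=0}^mw(m,u)\phi_r(Q^u)=Q^{-mr}\phi_r(Q^m)$.
\end{lemma}

\begin{proof}
Both sides vanish if $r>m$. For $r\leq m$, we have
\[
w(m,u)\phi_r(Q^u)=Q^{-m^2}\phi_r(Q^m)\cdot\qb{m}{m-u}_Q\phi_{m-u}(Q^{m-r}).
\]
Indeed, both sides vanish for $u<r$. For $u\geq r$, both are equal to
$t^{u(u-r)}(t)_m^2/((t)_u(t)_{m-u}(t)_{u-r})$, because
$\qb{m}{m-u}_Q=Q^{u(m-u)}\qb{m}{u}_t$. By the second identity in
\eqref{eq:binom}, the sum over $u$ is $Q^{-m^2}\phi_r(Q^m)Q^{m(m-r)}$.
\end{proof}

For $\eta\in\CR_k$, with $k$ arbitrary, consider the series
\[
S_{m,u}(\eta)=(t)_m^2\sum_{\substack{\lambda\in\CR_m\\ \ell(\lambda)=u}}
\frac{(-1)^{|\lambda|}Q^{\CB_\lambda(\eta)}}{a(\lambda)},\qquad
S_m(\eta)=\sum_{u=0}^mS_{m,u}(\eta).
\]
Iterating Lemma \ref{lem:a} gives
$a(\lambda)\geq q^{|\lambda|}\prod_{i\geq0}(t)_{E_i(\lambda)}$, and the product
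takes only finitely many values on $\CR_m$, all positive. Also
$0\leq\CB_\lambda(\eta)\leq m|\eta|$, and $C_\lambda$ is bounded on $\CR_m$. So
these series, and all those below, converge absolutely.

\begin{lemma}\label{lem:poly}
For each $\eta$ there is a polynomial $P_\eta(z)$ of degree at most $\ell(\eta)$
such that $P_\eta(1)=1$, $\frac{dP_\eta}{dz}(1)=|\eta|$, and
\[
S_{m,u}(\eta)=w(m,u)P_\eta(Q^u)\qquad\text{for all }0\leq u\leq m.
\]
\end{lemma}

\begin{proof}
Let $e=\ell(\eta)$. The map $\lambda\mapsto\lambda^-$ is a bijection from
$\{\lambda\in\CR_m\mid\ell(\lambda)=u\}$ to $\CR_u$. It satisfies
$|\lambda|=u+|\lambda^-|$ and $\CB_\lambda(\eta)=ue+\CB_{\lambda^-}(\eta^-)$.
Since $(-1)^uq^{-u^2}=t^{u^2}$, Lemma \ref{lem:a} gives
\begin{equation}\label{eq:rec}
S_{m,u}(\eta)=w(m,u)\,Q^{ue}S_u(\eta^-).
\end{equation}

We use induction on $|\eta|$. If $|\eta|=0$, the numbers
$S_m=S_m(\eta)=S_m(\eta^-)$ satisfy $S_0=1$ and $S_m=\sum_uw(m,u)S_u$. These
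equations determine them, because $w(m,m)=t^{m^2}\neq1$ for $m\geq1$. By Lemma
\ref{lem:kernel} with $r=0$, the solution is $S_m=1$. So $P_\eta=1$ works.

If $|\eta|>0$, then $P_{\eta^-}$ exists and has degree at most $e$. Write
$P_{\eta^-}=\sum_{r=0}^eb_r\phi_r$, and define
\[
P_\eta(z)=\sum_{r=0}^eb_r\,z^{e-r}\phi_r(z).
\]
This polynomial has degree at most $e$. By Lemma \ref{lem:kernel},
\[
Q^{ue}S_u(\eta^-)=Q^{ue}\sum_{v=0}^uw(u,v)P_{\eta^-}(Q^v)=P_\eta(Q^u),
\]
so \eqref{eq:rec} gives the required formula. Finally,
\[
P_\eta(z)-z^eP_{\eta^-}(z)=\sum_{r=1}^eb_r\,z^{e-r}(1-z^r)\phi_r(z)
\]
is divisible by $(z-1)^2$. Hence at $z=1$ the polynomial $P_\eta$ has value $1$
and derivative $e+|\eta^-|=|\eta|$.
\end{proof}

\subsection{The constants $C_\lambda$}

We now differentiate the Lagrange interpolation formula for $P_\eta$.

\begin{proposition}\label{prop:C}
If $\ell(\eta)\leq m$, then
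\[
(t)_m\sum_{\lambda\in\CR_m}\frac{C_\lambda}{a(\lambda)}\,Q^{\CB_\lambda(\eta)}
=-|\eta|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:C}, we have $C_\lambda=-(-1)^{|\lambda|}c_{\ell(\lambda)}$, where
$c_0=\sum_{k=1}^m(1-Q^k)^{-1}$ and $c_u=\prod_{k=1}^{u-1}(1-Q^k)$ for $u\geq1$.
The Lagrange polynomials for the nodes $1,Q,\dots,Q^m$ are
\[
f_u(z)=\prod_{\substack{0\leq k\leq m\\ k\neq u}}\frac{z-Q^k}{Q^u-Q^k}.
\]
We have $\frac{df_0}{dz}(1)=c_0$. For $u\geq1$, the numerator of $f_u$ contains
the factor $z-1$, so
\[
\frac{df_u}{dz}(1)
=\frac{c_u}{\phi_u(Q^u)}\prod_{k=u+1}^m\frac{1-t^k}{1-t^{k-u}}
=\frac{c_u\,t^{u^2}}{(t)_u}\cdot\frac{(t)_m}{(t)_u(t)_{m-u}}.
\]
In both cases $\frac{df_u}{dz}(1)=c_uw(m,u)/(t)_m$. Since $\deg P_\eta\leq m$,
we have $P_\eta=\sum_uP_\eta(Q^u)f_u$. By Lemma \ref{lem:poly}, the left side of
the proposition is therefore
\[
-\sum_{u=0}^m\frac{c_u}{(t)_m}S_{m,u}(\eta)
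=-\sum_{u=0}^mP_\eta(Q^u)\frac{df_u}{dz}(1)
=-\frac{dP_\eta}{dz}(1)=-|\eta|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:hyp}
Multiply Proposition \ref{prop:C} by $g_B(\eta)$ and sum over $\eta\in\CR_m$. By
\eqref{eq:transfer}, we get
\[
\frac{\alpha'(1_m,B)}{\alpha(1_m,1_m)}
=\sum_{\lambda\in\CR_m}C_\lambda
\frac{\alpha(A_\lambda,B)}{\alpha(A_\lambda,A_\lambda)}
\qquad\text{for all }B\in X_m(E).
\]
This recovers \cite[Corollary 3.5.3]{LZ} when $\val\det B$ is odd, and
\cite[Proposition 3.4]{Cho2} when it is even. For $B=1_m$ it gives
$C_{(0^m)}=\alpha'(1_m,1_m)/\alpha(1_m,1_m)$. So all the constants \eqref{eq:C}
agree with those of \cite{Cho2}.
\end{remark}

\section{The formula for $\CN^n(1,2n-1)$}\label{sec:4}

In this section we deduce Theorem \ref{thm:intro} from Proposition \ref{prop:C}.

\subsection{An expansion of $\alpha'(A_{(1^h,0^{m-h})},B)$}

Only the case $(m,h)=(2n,n)$ is needed, but the general case has the same proof.

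\begin{proposition}\label{prop:D}
For $0\leq h\leq m$ and $B\in X_m(E)$, we have
\[
\frac{\alpha'(A_{(1^h,0^{m-h})},B)}{(t)_h(t)_{m-h}}
=\sum_{\lambda\in\CR_m}\Delta^{m,h}_\lambda\,
\frac{\alpha(A_\lambda,B)}{a(\lambda)},
\]
where
\[
\Delta^{m,h}_\lambda=
\sum_{\substack{0\leq j\leq E_0,\ 0\leq s\leq E_1\\ j+s\leq h}}
(-1)^jt^{\binom j2}Q^{m(h-s)}q^{s(2m-2E_0-s)}
\qb{m-j-s}{m-h}_t\qb{E_0}{j}_t\qb{E_1}{s}_t\,C_{\lambda^{j,s}}.
\]
\end{proposition}

\begin{proof}
Let $\eta\in\CR_m$, and put $e=\ell(\eta)$ and $z=t^{m-e}$. Then
$\CB_{(1^h,0^{m-h})}(\eta)=he$, and the second identity in \eqref{eq:binom}
gives
\[
Q^{he}=Q^{mh}z^h=Q^{mh}\sum_{i=0}^h\qb{h}{i}_t\phi_i(z;t).
\]
The factor $\phi_i(z;t)$ vanishes unless $e\leq m-i$, which is exactly the
hypothesis of Proposition \ref{prop:C} in rank $m-i$. Hence
\[
-|\eta|\,Q^{he}=Q^{mh}\sum_{i=0}^h\qb{h}{i}_t\phi_i(z;t)\,(t)_{m-i}
\sum_{\nu\in\CR_{m-i}}\frac{C_\nu}{a(\nu)}\,Q^{\CB_\nu(\eta)}.
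\]
Expand $\phi_i(z;t)=\sum_{j+s=i}(-1)^jt^{\binom j2}\qb{i}{j}_tz^s$. If
$\lambda\in\CR_m$ is obtained from $\nu$ by inserting $j$ zeros and $s$ ones,
then $\nu=\lambda^{j,s}$ and $z^sQ^{\CB_\nu(\eta)}=Q^{-ms}Q^{\CB_\lambda(\eta)}$.
Therefore
\begin{equation}\label{eq:main}
-|\eta|\,Q^{he}=\sum_{\lambda\in\CR_m}Q^{\CB_\lambda(\eta)}
\sum_{j,s}(-1)^jt^{\binom j2}Q^{m(h-s)}
\frac{(t)_h(t)_{m-j-s}}{(t)_j(t)_s(t)_{h-j-s}}\,
\frac{C_{\lambda^{j,s}}}{a(\lambda^{j,s})},
\end{equation}
with $j,s$ in the range of the statement.

Applying Lemma \ref{lem:a} twice shows that $a(\lambda)$ is
$q^{(m-E_0)^2}(t)_{E_0}(t)_{E_1}$ times a factor depending only on the entries
of $\lambda$ that are at least $2$. So
\[
\frac{a(\lambda)}{a(\lambda^{j,s})}
=q^{s(2m-2E_0-s)}\frac{(t)_{E_0}(t)_{E_1}}{(t)_{E_0-j}(t)_{E_1-s}},
\]
and the inner sum in \eqref{eq:main} is
$(t)_h(t)_{m-h}\Delta^{m,h}_\lambda/a(\lambda)$. Now multiply \eqref{eq:main} by
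$g_B(\eta)$, sum over the finitely many $\eta$ with $g_B(\eta)\neq0$, and apply
\eqref{eq:transfer}.
\end{proof}

\subsection{The main theorem}

It remains to insert the normalizing factors.

\begin{theorem}\label{thm:main}
The numbers $D_\lambda$ of \eqref{eq:D} are the unique constants such that
\[
\frac{W'_{0,n}(B,0)}{W_{n,n}(A_n,0)}
=\sum_{\lambda\in\CR_{2n}}D_\lambda
\frac{\alpha(A_\lambda,B)}{\alpha(A_\lambda,A_\lambda)}
\qquad\text{for all }B\in X_{2n}(E).
\]
They are determined by $n$, $E_0(\lambda)$, $E_1(\lambda)$ and $|\lambda|$
modulo $2$. Moreover, both equalities of Theorem \ref{thm:intro} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:W}, the left side is
$q^{-n^2}\alpha'(A_{(1^n,0^n)},B)/(t)_n^2$. Since $Q^{2n(n-s)}=q^{2n(n-s)}$, we
have $q^{-n^2}\Delta_\lambda^{2n,n}=D_\lambda$. So the formula follows from
Proposition \ref{prop:D}. The assertion about the dependence on $\lambda$ is
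visible in \eqref{eq:C} and \eqref{eq:D}.

Suppose that another family of constants satisfies the formula. Choose $\rho$
with $|\rho|$ minimal at which the two families differ, and take $B=A_\rho$. By
Lemma \ref{lem:count}, $\alpha(A_\lambda,A_\rho)=0$ unless $\lambda=\rho$ or
$|\lambda|<|\rho|$. So the families agree at $\rho$, a contradiction.

Lemma \ref{lem:a} gives $a(1^i,0^{2n-i})=q^{i^2}(t)_i(t)_{2n-i}$. By Lemma
\ref{lem:W} and \eqref{eq:b}, it follows that
\[
\frac{\beta_i^0W_{0,i}(B,0)}{W_{n,n}(A_n,0)}
=\Fb_i^0\,\frac{\alpha(A_{(1^i,0^{2n-i})},B)}{a(1^i,0^{2n-i})}.
\]
Subtracting these terms proves the first equality of Theorem \ref{thm:intro}.
The second is Lemma \ref{lem:count}.
\end{proof}

\begin{remark}\label{rem:compare}
We check that \eqref{eq:D} is the expression in \cite[Theorem 4.7]{Cho2}. The
first term there is $q^{n^2}\qb{2n}{n}_tC_\lambda$, which is our term $j=s=0$.
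The other terms are indexed by $(i,p)=(j+s,s)$ with $i\geq1$, over the same range
as ours, and the sequence $(\lambda_p^-)^{\vee_i}$ used there is our
$\lambda^{j,s}$. The coefficient of $C_{\lambda^{j,s}}$ given there is
\begin{equation}\label{eq:cho}
(-1)^j\,\Gamma\cdot\frac{q^{3n^2}(t)_{2n-i}}{(t)_n^2}\cdot
\frac{(t)_{E_0}(t)_{E_1}}{(t)_{E_0-j}(t)_{E_1-s}}\,q^{s(4n-2E_0-s)},
\end{equation}
where
\[
\Gamma=Q^{(n+1)j+(3n-i+1)(n-i)/2-4n^2}\,
\frac{\prod_{k=1}^{n-s}(Q^n-Q^{k-1})}
{\prod_{k=1}^{j}(Q^k-1)\prod_{k=1}^{n-i}(Q^k-1)}.
\]
The numerator is $Q^{n(n-s)}(t)_n/(t)_s$, and
$\prod_{k=1}^l(Q^k-1)=Q^{l(l+1)/2}(t)_l$. The total exponent of $Q$ is thus
$nj-\binom j2+n(n-i)+n(n-s)-4n^2=-\binom j2-2n^2-2ns$, and
\[
\Gamma=t^{\binom j2}q^{-2n^2-2ns}\frac{(t)_n}{(t)_s(t)_j(t)_{n-i}}.
\]
With this value, \eqref{eq:cho} is the coefficient in \eqref{eq:D}.

Similarly, \eqref{eq:b} equals
$(-q)^{-4in}\beta_i^0\,a(1^i,0^{2n-i})/W_{n,n}(A_n,0)$, which is the definition
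of $\Fb_i^0$ in \cite[Section 4.2]{Cho2}. In the evaluated form printed after
that definition, the base $-q$ of the power $3n^2-4in+i^2$ should be read as $q$.
\end{remark}

\begin{remark}
For $n=1$, formula \eqref{eq:D} gives the following values, where $k,l\geq2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\lambda&(k,l)&(k,1)&(k,0)&(1,1)&(1,0)&(0,0)\\ \hline
D_\lambda&(-1)^{k+l}(1-q^2)&(-1)^k&(-1)^k&1-q&-\frac{q+2}{q+1}&\frac1{q+1}
\end{array}
\]
They agree with \cite[Proposition 4.2]{Cho2}. In this case
$\beta_0^0=q^{-2}(q^2-1)^{-1}$, so $\Fb_0^0=1/(q+1)=D_{(0,0)}$. Self-dual
lattices therefore have total weight $0$ in Theorem \ref{thm:intro}, as observed
in \cite{Cho2}.
\end{remark}

\end{document}
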